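\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathcal{E}^{1,2}}
\def\SS{S^{2,2}}
\def\MM{\mathbb{R}^{2,3}}
\def\R{\mathbb{R}}
\def\PP{\mathcal{P}}
\def\TT{\mathbb{T}}
\def\CC{\mathrm{C}}
\def\II{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Null planes and quasi-umbilical timelike surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2000]{53C50, 53A30, 53B30}
\keywords{Einstein universe, quasi-umbilical surfaces, null planes,
conformal Gauss map, isothermic surfaces.}

\begin{abstract}
Musso, Nicolodi, and Pember proved that quasi-umbilical timelike surfaces in the
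Einstein universe have harmonic conformal Gauss map, are isothermic, and lie on
tubes along null curves of $\SS$. We give short proofs of their three main
theorems, using only derivatives of scalar products and two facts about null
planes in $\R^{2,2}$. One argument covers exceptional surfaces, general surfaces,
and transitions between the two types. We also obtain a closed formula for the
dual map, which corrects its parametrization in the general case.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is a class of timelike surfaces in the Einstein
universe $\EE$, the conformal Lorentz manifold whose points are the null rays of
$\MM$. A vector $N$ of the quadric $\SS=\{N\in\MM\mid \ip NN=1\}$ determines a
totally umbilical torus, formed by the null rays of $N^\perp$. The conformal
Gauss map of a timelike immersion $f:X\to\EE$ is the map $N:X\to\SS$ that selects
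at each point the tangent torus with the same mean curvature as $f$.

\vskip0.2cm
\noindent\textbf{Background and motivations.}
The immersion $f$ is \textit{quasi-umbilical} when its trace-free shape operator
is everywhere nilpotent and nonzero. Musso, Nicolodi, and Pember \cite{MNP}
describe these immersions in three theorems.\footnote{All references to
\cite{MNP} concern the arXiv version of October 2024. We have not compared it
with the journal version.} They work with the Maurer--Cartan equations on a
bundle of adapted frames, reached through three reductions, two of which are
quoted from The \cite{The}. They then develop two separate curve theories, each
with its own explicit frames and its own reconstruction argument.

\vskip0.1cm
\noindent\textit{Related work.}
Quasi-umbilical surfaces are ruled by null geodesics (cf. Hasse and Perlick
\cite{HP}, Clelland \cite{Cl}, and The \cite{The}). Clelland also shows that, in
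Minkowski space, the mean curvature is constant on the rulings; our
Lemma~\ref{l:key} is the conformal counterpart. The work closest to ours in method
is that of Burstall, Musso, and Pember \cite[\S3]{BMP}. They take rank one of the
conformal Gauss map as the definition, and use the degenerate 3-space of (P2)
below to produce a second envelope and a closed 1-form. Building a closed form
from an enveloped curve of spheres is an idea used by Pember and Szewieczek
\cite{PS} for channel surfaces. The calculus of lightcone lifts in null
coordinates (cf. \cite{Wa}) and the splitting of the closedness equation in the
proof of Theorem~\ref{thmA} (cf. \cite{BDPP,BS}) are standard.

\vskip0.1cm
\noindent\textit{Purposes.}
We prove the three theorems of \cite{MNP} directly from the definitions, and no
result of the papers above is assumed. The guiding observation is that the
velocity $\Gamma'$ of a null curve $\Gamma$ in $\SS$ lies in exactly two null
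planes of $\Gamma^\perp$. Either plane sweeps out a timelike surface as long as it
does not contain $\Gamma''$, and every quasi-umbilical surface is locally swept
out in this way. No structure equations, connections, or Frenet systems enter the
proofs. A frame is needed only once, because the dual map is defined by one.

\vskip0.2cm
\noindent\textbf{Description of results.}
The conformal Gauss map of a quasi-umbilical immersion has rank one. If it factors
as $N=\Gamma\circ\pi$, where $\pi:X\to\Lambda$ is a submersion with connected
fibers onto a 1-manifold, then $f$ is \textit{regular} and $\Gamma$ is its
\textit{directrix}. This is always so locally.

\vskip0.2cm
\noindent\textbf{Theorem A.} \textit{Every quasi-umbilical immersion has harmonic
conformal Gauss map. Every regular one is isothermic, and its infinitesimal
deformations are parametrized by one arbitrary function on $\Lambda$.}

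\vskip0.2cm
The tori of the family $\Gamma$ have a second envelope, parametrized by the
\textit{dual map} $f^\sharp$. One calls $f$ \textit{exceptional} if
$\ip{dN}{df^\sharp}$ vanishes identically, and \textit{general} otherwise. A null
curve is \textit{biisotropic} if $\Gamma''$ is everywhere null and independent of
$\Gamma'$, and \textit{generic} if $\Gamma''$ is nowhere null. In the first case
one of the two null planes avoids $\Gamma''$, and in the second case both do. The
rays of such a plane form a circle bundle over $\Lambda$, a \textit{tube}, which
has a tautological map to $\EE$.

\vskip0.2cm
\noindent\textbf{Theorem B.} \textit{The tube of a biisotropic curve $\Gamma$ is an
immersed timelike surface with conformal Gauss map $\Gamma\circ\pi$. Its umbilics
form two disjoint null curves, whose complement has two components, both
quasi-umbilical and exceptional. Every regular exceptional immersion takes its
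values in one such component of the tube of its directrix.}

\vskip0.2cm
\noindent\textbf{Theorem C.} \textit{The left and right tubes of a generic null
curve $\Gamma$ are immersed timelike surfaces with conformal Gauss map
$\Gamma\circ\pi$. On each tube the umbilics form two curves, whose complement has
two components, both quasi-umbilical and general. Corresponding components of the
two tubes are dual to each other. Every regular general immersion takes its values
in one such component of the left tube of its directrix.}

\vskip0.2cm
The statements in the text also give the deformations, helicities, and dual maps
explicitly. The identity for the dual maps printed in \cite[Theorem~C]{MNP} holds
only up to a reparametrization of the rulings, which we determine
(cf. Remark~\ref{r:dual}). Our proof of the last assertion of Theorem~C allows
$\ip{dN}{df^\sharp}$ to have zeros (cf. Remark~\ref{r:mixed}).

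\vskip0.2cm
Section~\ref{s:prelim} contains the linear algebra and the definitions.
Section~\ref{s:qu} proves Theorem~\ref{thmA} and treats tubes and dual maps
without distinction of type. Sections~\ref{s:exc} and~\ref{s:gen} deduce
Theorems~\ref{thmB} and~\ref{thmC}.

\section{Preliminaries}\label{s:prelim}

The space $\MM$ is oriented and time-oriented. We write $[V]$ for the ray of $V$
and $[V\wedge W]$ for the plane spanned by $V$ and $W$. Manifolds are connected
and maps are smooth.

\subsection{Null planes}
A plane is \textit{null} if the scalar product vanishes on it. For $N\in\SS$, the
space $N^\perp$ has signature $(2,2)$. This has two consequences.
\begin{itemize}
\item[(P1)] A vector of $N^\perp$ orthogonal to a null plane $P\subset N^\perp$
belongs to $P$.
\item[(P2)] If $L\in N^\perp$ is null and nonzero, the null vectors of
$\{N,L\}^\perp$ fill exactly two null planes, which meet along $\R L$.
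\end{itemize}
The first is a dimension count. The second holds because $\{N,L\}^\perp/\R L$ has
signature $(1,1)$, and so has two null lines.

To tell the two planes apart, take $A$ in the first and $B$ in the second with
$\ip AB<0$, and any $M$ with $\ip LM<0$. We call the first plane \textit{left} and
the second \textit{right} if
\begin{equation}\label{left}
\det(A,L,M,N,B)>0.
\end{equation}
Since $A,L,N,B$ span $L^\perp$, the determinant is nonzero and its sign does not
depend on the choice of $A,B,M$. The sign changes if the planes are exchanged or
if $N$ is replaced by $-N$. By continuity, the label of a null plane
$P\subset N^\perp$ is the same for all $L\in P\setminus\{0\}$, and is constant in
continuous families.

\subsection{Timelike immersions}
Let $f:X\to\EE$ be a timelike immersion of an oriented surface. The letter $f$
also stands for a lift to $\MM$. Take local null coordinates $(u,v)$, so that
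$f_u$ and $f_v$ are null and $\ip{f_u}{f_v}\ne0$. Then $f,f_u,f_v,f_{uv}$ span a
space of signature $(2,2)$, whose unit normal is the \textit{conformal Gauss map}
$N$. Equivalently, $N$ is a unit field orthogonal to $f$ and $df$ for which
$\II=-\ip{df}{dN}$ is trace-free:
\[
\II=h\,du^2+k\,dv^2 .
\]
The two signs of $N$ correspond to the two orientations of $X$: the plane
$[f\wedge f_v]$ is to be left when $(\partial_v,\partial_u)$ is positive and
$\ip{f_u}{f_v}<0$. The map $N$ is \textit{harmonic} if $N_{uv}$ is a multiple of
$N$.

A point is \textit{umbilical} if $h=k=0$, and \textit{quasi-umbilical} if exactly
one of $h,k$ vanishes. For a quasi-umbilical immersion we name the coordinates so
that
\[
\II=h\,du^2,\qquad h\neq0,
\]
and call $\varepsilon=\sgn h$ the \textit{helicity}. Unless another orientation is
specified, $X$ then carries its \textit{canonical orientation}, the one for which
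$[f\wedge f_v]$ is left. These are the conventions of \cite[\S\S3.1, 3.3]{MNP}.

\subsection{Isothermic immersions}
Under the usual identification of $\mathfrak{o}(2,3)$ with $\bigwedge^2\MM$, the
polar of the isotropy algebra of $[V]\in\EE$ is $V\wedge V^\perp$. The definition
of \cite{BDPP} and \cite[\S3.2]{MNP} therefore reads as follows.

\begin{defn}
An \textit{infinitesimal deformation} of $f$ is a closed $\bigwedge^2\MM$-valued
1-form $\delta\not\equiv0$ with values in $f\wedge f^\perp$. If there is one, $f$
is \textit{isothermic}.
\end{defn}

\subsection{Null curves}
Let $\Gamma:\Lambda\to\SS$ be an immersed null curve. Primes denote derivatives
with respect to a nowhere zero 1-form $\zeta$ on $\Lambda$. Put
$q=\ip{\Gamma''}{\Gamma''}$. Differentiation of $\ip\Gamma\Gamma=1$ and
$\ip{\Gamma'}{\Gamma'}=0$ gives
\begin{equation}\label{products}
\Gamma',\Gamma'',\Gamma'''\in\Gamma^\perp,\quad \ip{\Gamma'}{\Gamma''}=0,\quad
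\ip{\Gamma'}{\Gamma'''}=-q,\quad \ip{\Gamma''}{\Gamma'''}=\tfrac12q'.
\end{equation}
Replacing $\zeta$ by $\zeta/r$ replaces $\Gamma'$ by $r\Gamma'$ and $\Gamma''$ by
$r^2\Gamma''+rr'\Gamma'$. It thus multiplies $\Gamma'\wedge\Gamma''$ by $r^3$ and
$q$ by $r^4$.

The left and right null planes of $\Gamma^\perp$ through $\Gamma'$ form two smooth
bundles $\PP_\lambda$ and $\PP_\varrho$ over $\Lambda$.

\begin{defn}
A bundle $\PP\in\{\PP_\lambda,\PP_\varrho\}$ is \textit{admissible} if it contains
$\Gamma''$ at no point.
\end{defn}

By (P1), this means that $\ip{\cdot}{\Gamma''}$ is nonzero on every fiber of
$\PP$. A partition of unity then gives a global section $R$ of $\PP$ with
\begin{equation}\label{R}
\ip R{\Gamma''}=1,\qquad \PP=[R\wedge\Gamma'].
\end{equation}

\section{Quasi-umbilical immersions and their tubes}\label{s:qu}

\subsection{The conformal Gauss map and the deformations}

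\begin{lemma}\label{l:key}
If $f$ is quasi-umbilical, then
\[
[f\wedge N_u]=[f\wedge f_v],\qquad N_v=0,\qquad \ip f{N_{uu}}=h.
\]
\end{lemma}

\begin{proof}
The vector $N_u$ is orthogonal to $N$, $f$, and $f_v$. By (P1) it lies in
$[f\wedge f_v]$, and in particular it is null. It is independent of $f$, because
$\ip{N_u}{f_u}=-h\ne0$. The vector $N_v$ is orthogonal to $N,f,f_u,f_v$, so
$N_v=cf$ for some function $c$. Hence
\[
0=\tfrac12\ip{N_u}{N_u}_v=\ip{N_u}{c_uf+cf_u}=-ch,
\]
and $c=0$. The last identity is the $u$-derivative of $\ip f{N_u}=0$.
\end{proof}

Thus $N$ has rank one, and the directrix $\Gamma$ of a regular $f$ is an immersed
null curve. For regular $f$ we omit pullbacks by $\pi$ and choose $u$ with
$du=\zeta$. The lemma then says that
\begin{equation}\label{key}
[f\wedge f_v]=\PP_\lambda,\qquad \ip f{\Gamma''}=h\neq0 .
\end{equation}
In particular, $\PP_\lambda$ is admissible.

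\begin{thmx}\label{thmA}
The conformal Gauss map of a quasi-umbilical immersion $f$ is harmonic. If $f$ is
regular, it is isothermic, and its infinitesimal deformations are exactly the
forms
\begin{equation}\label{delta}
\delta=\pi^*\big(\ell\,(R\wedge\Gamma')\,\zeta\big),\qquad
\ell\in C^\infty(\Lambda),\quad \ell\not\equiv0,
\end{equation}
where $R$ is a fixed section of $\PP_\lambda$ satisfying \eqref{R}.
\end{thmx}

\begin{proof}
Since $N_v=0$, the map $N$ is harmonic. The forms \eqref{delta} are closed, being
pulled back from a curve. They take values in $f\wedge f^\perp$, because
$R\wedge\Gamma'$ is a multiple of $f\wedge f_v$ by \eqref{key}.

Conversely, write an infinitesimal deformation locally as
$\delta=f\wedge(A\,du+B\,dv)$, with $A,B$ in the complement
$E=\mathrm{span}\{f_u,f_v,N\}$ of $\R f$ in $f^\perp$. Closedness reads
\[
f_v\wedge A-f_u\wedge B=f\wedge(B_u-A_v).
\]
The left side lies in $\bigwedge^2E$ and $f\notin E$, so both sides vanish. From
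the left side, $A=af_v+tf_u$ and $B=bf_u-tf_v$ for some functions $a,b,t$. From the
right side, $B_u-A_v\in\R f$. As $A$ and $B$ are orthogonal to $f$ and $N$, we get
\begin{align*}
0&=\ip{B_u-A_v}{f}=\ip A{f_v}-\ip B{f_u}=2t\ip{f_u}{f_v},\\
0&=\ip{B_u-A_v}{N}=\ip A{N_v}-\ip B{N_u}=bh .
\end{align*}
So $\delta=a\,(f\wedge f_v)\,du$, that is, $\delta=\ell\,(R\wedge\Gamma')\,\zeta$
for a unique function $\ell$ on $X$. Closedness now says $\ell_v=0$. Since the
fibers of $\pi$ are connected, $\ell$ is a function on $\Lambda$.
\end{proof}

\subsection{Tubes}

\begin{defn}
The \textit{tube} of an admissible bundle $\PP$ along a null curve $\Gamma$ is the
circle bundle
\[
\pi:\TT=\{(\tau,[V])\mid 0\ne V\in\PP|_\tau\}\to\Lambda ,
\]
with \textit{tautological map} $(\tau,[V])\mapsto[V]$. The equation
$\ip V{\Gamma''}=0$ defines the two disjoint curves
$\CC_\pm=\{(\tau,[\pm\Gamma'|_\tau])\}$. Their complement has two components,
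distinguished by the sign of $\ip V{\Gamma''}$ and called \textit{parabolic}.
\end{defn}

\begin{prop}\label{p:tube}
$(1)$ The tautological map of a tube is a timelike immersion. For one of the two
orientations of $\TT$, its conformal Gauss map is $\Gamma\circ\pi$. Its umbilic
locus is $\CC_+\cup\CC_-$, and on each parabolic component it is regular and
quasi-umbilical, with helicity $\sgn\ip V{\Gamma''}$.

$(2)$ A regular quasi-umbilical immersion of helicity $\varepsilon$ factors through
the tautological map of the left tube of its directrix, restricted to the
component $\sgn\ip V{\Gamma''}=\varepsilon$.
\end{prop}

\begin{proof}
(1) With $R$ as in \eqref{R}, parametrize the tube by
$V=\cos\theta\,R+\sin\theta\,\Gamma'$. Since
$\ip{R'}{\Gamma'}=-\ip R{\Gamma''}=-1$, we have
\[
\ip{V_\theta}{V_\theta}=0,\qquad \ip{V_\theta}{V'}=-\sin^2\theta-\cos^2\theta=-1 .
\]
So $\ip{dV}{dV}$ is Lorentzian, and $\ker\zeta$ is one of its null directions.
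Differentiating $\ip V\Gamma=\ip V{\Gamma'}=0$ gives
\[
\ip{dV}{\Gamma}=0,\qquad -\ip{dV}{d\Gamma}=\ip V{\Gamma''}\,\zeta^2 .
\]
The last form is trace-free, because $\ker\zeta$ is null. Hence $\Gamma\circ\pi$
is the conformal Gauss map and $\II=\ip V{\Gamma''}\zeta^2$. This gives the
umbilics, the quasi-umbilical points, and the helicity. Each parabolic component
is regular, as its fibers over $\Lambda$ are open half-circles.

(2) By \eqref{key}, the map $x\mapsto(\pi(x),f(x))$ sends $X$ into that component.
\end{proof}

Tubes and their parabolic components will be oriented as in (1). This is the
canonical orientation for left tubes, and its opposite for right tubes.

\subsection{The dual map}
In \cite[\S3.3]{MNP}, following \cite{The}, the dual of $f$ is $f^\sharp=[F_4]$,
where $F=(F_0,\dots,F_4)$ is an adapted frame. Put
\[
f=F_0,\quad L=F_1-F_2,\quad M=\tfrac12(F_1+F_2),\quad N=F_3,\quad S=F_4 .
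\]
The only nonzero scalar products of these vectors are
\begin{equation}\label{gram}
\ip fS=\ip LM=-1,\qquad \ip NN=1 .
\end{equation}
With $\omega=\ip f{dL}$, the frame is \textit{adapted} when\footnote{For
$\phi=F^{-1}dF$, one has $\omega=\phi^1_0+\phi^2_0$, $\ip{df}S=-\phi^0_0$,
$\ip{dL}M=\phi^2_1$, and $\ip S{dL}=\phi^1_4+\phi^2_4$. The first equation of
\eqref{adapted} says that $\phi^3_1=\phi^3_2=\varepsilon\omega$ and $\phi^3_4=0$.}
\begin{equation}\label{adapted}
dN=\varepsilon\,\omega L,\qquad \ip{df}S+2\ip{dL}M=0,\qquad
\ip S{dL}\wedge\omega=0 .
\end{equation}
Reversing the orientation of $X$ changes the signs of $N$ and $\varepsilon$, and
does not affect these equations. We solve them directly.

\begin{prop}\label{p:dual}
The dual of a regular quasi-umbilical immersion is $f^\sharp=[Df]$, where $D$ is
the linear map
\begin{equation}\label{D}
DV=\tfrac12q\,V-\ip V{\Gamma''}\,\Gamma''+\tfrac13\ip V{\Gamma'''}\,\Gamma' .
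\end{equation}
Moreover, $\ip{dN}{d(Df)}=\frac12hq\,\zeta^2$. Thus $f$ is exceptional if and only
if $q\equiv0$.
\end{prop}

\begin{proof}
For any nowhere zero function $r$, the substitution
$(f,L,M,S)\mapsto(r^2f,L/r,rM,S/r^2)$ preserves \eqref{gram}, \eqref{adapted}, and
$[S]$. So we may assume $\ip f{\Gamma''}=\varepsilon$. The first equation of
\eqref{adapted} then says $L=\pm\Gamma'$, and using $r=\pm1$ we take $L=\Gamma'$.
The third equation now holds automatically, as both factors are multiples of
$\zeta$.

Since $\Gamma''$ is orthogonal to $L$ and $N$, with $\ip f{\Gamma''}=\varepsilon$
and $\ip{\Gamma''}{\Gamma''}=q$, there is a function $p$ such that
\[
\Gamma''=\tfrac12\varepsilon q\,f+p\,\Gamma'-\varepsilon S .
\]
Pair this with $M$ and with $df$, using $\ip{df}{\Gamma'}=-\varepsilon\zeta$ and
$\ip{df}{\Gamma''}=-\ip f{\Gamma'''}\zeta$. The result is
\[
\ip{dL}M=-p\,\zeta,\qquad \ip{df}S=\big(\varepsilon\ip f{\Gamma'''}-p\big)\zeta .
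\]
So the second equation of \eqref{adapted} is equivalent to
$3p=\varepsilon\ip f{\Gamma'''}$, that is, to $S=Df$.

Conversely, $S=Df$ is null, is orthogonal to $\Gamma$ and $\Gamma'$, and has
$\ip fS=-1$. Together with $L=\Gamma'$ it determines $M$ by \eqref{gram}, and the
same computation shows that \eqref{adapted} holds. For the canonical orientation
this frame is positive by \eqref{left}, and one choice of $r=\pm1$ makes it
time-oriented.

Finally, for any lift $f$, differentiating $\ip{Df}{\Gamma'}=0$ gives
\[
\ip{dN}{d(Df)}=-\ip{Df}{\Gamma''}\,\zeta^2=\tfrac12hq\,\zeta^2. \qedhere
\]
\end{proof}

\section{The exceptional case}\label{s:exc}

\subsection{Biisotropic curves}
Let $\Gamma$ be biisotropic. Then $[\Gamma'\wedge\Gamma'']$ is one of the bundles
$\PP_\lambda,\PP_\varrho$, and the other one is admissible. Denote its tube by
$\TT_\Gamma$, the tautological map by $f_\Gamma$, and the restrictions of
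$f_\Gamma$ to $\TT_\Gamma^\pm=\{\pm\ip V{\Gamma''}>0\}$ by $f_\Gamma^\pm$. By (P2),
$\TT_\Gamma$ is the normal tube of \cite[\S4.1]{MNP}, whose fibers are spanned by
$\Gamma'$ and a null field $R\perp\Gamma,\Gamma'$ with $\ip R{\Gamma''}=1$.

By \eqref{products} and (P1), $\Gamma'''$ lies in $[\Gamma'\wedge\Gamma'']$, so this
plane is constant. Rescale $\zeta$ so that the bivector $\Gamma'\wedge\Gamma''$ is
constant. For such an \textit{affine line element}, $\Gamma'''$ is a multiple of
$\Gamma'$.

\subsection{The structure of exceptional surfaces}

\begin{thmx}\label{thmB}
Let $\Gamma$ be biisotropic, with an affine line element. Then $f_\Gamma$ is a
timelike immersion, its conformal Gauss map is $\Gamma\circ\pi$, and its umbilics
form the two disjoint null curves $\CC_\pm$. The maps $f_\Gamma^\pm$ are
quasi-umbilical and exceptional, with helicity $\pm1$ and duals
$[\mp\Gamma''\circ\pi]$.

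Conversely, if $f:X\to\EE$ is regular and exceptional, with helicity $\pm1$, then
its directrix $\Gamma$ is biisotropic and $f(X)\subset f_\Gamma(\TT_\Gamma^\pm)$.
\end{thmx}

\begin{proof}
Apply Propositions~\ref{p:tube}(1) and~\ref{p:dual}. The curves $[\pm\Gamma']$ are
null and the maps $f_\Gamma^\pm$ are exceptional, because $q=0$. On the tube,
\eqref{D} reduces to $DV=-\ip V{\Gamma''}\Gamma''$, which gives the duals.

Conversely, Proposition~\ref{p:dual} gives $q\equiv0$, and \eqref{key} gives
$\Gamma''\notin\PP_\lambda$. So $\Gamma$ is biisotropic and $\TT_\Gamma$ is its left
tube. Proposition~\ref{p:tube}(2) gives the inclusion.
\end{proof}

\section{The general case}\label{s:gen}

\subsection{Generic null curves}
Whenever $\PP_\lambda$ is admissible, denote its tube by $\TT_\lambda$ and its
tautological map by $f_\lambda$, and put
$\TT_\lambda^\pm=\{\pm\ip V{\Gamma''}>0\}$.

Let $\Gamma$ be generic. Both bundles are admissible, since $\Gamma''$ is not
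null, so there is also a right tube $\TT_\varrho$ with tautological map
$f_\varrho$. Rescale $\zeta$ so that $q=-2\eta$, where $\eta=\pm1$. By
\eqref{products}, $\ip{\Gamma'}{\Gamma'''}=2\eta\neq0$. Hence $\PP_\lambda$ and
$\PP_\varrho$ have unique sections $\CC_\lambda$ and $\CC_\varrho$ orthogonal to
$\Gamma'''$ such that
\[
\ip{\CC_\lambda}{\Gamma''}=1,\qquad \ip{\CC_\varrho}{\Gamma''}=\eta .
\]
They form a null basis of the plane $\{\Gamma,\Gamma',\Gamma'''\}^\perp$, which
contains $\Gamma''$. Thus
$\ip{\CC_\lambda}{\CC_\varrho}\Gamma''=\eta\CC_\lambda+\CC_\varrho$. Pairing with
$\Gamma''$ gives $\ip{\CC_\lambda}{\CC_\varrho}=-1$, so
\begin{equation}\label{acc}
\Gamma''=-\eta\,\CC_\lambda-\CC_\varrho .
\end{equation}
These are the fields of \cite[\S5.1]{MNP}, whose orientation rule is \eqref{left}
with $M=-\eta\Gamma'''$.

\begin{defn}
The \textit{intertwining map} $J:\TT_\lambda\to\TT_\varrho$ and the diffeomorphism
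$\sigma$ of either tube are given on the fibers by
\[
J[a\CC_\lambda+b\Gamma']=[a\CC_\varrho+b\Gamma'],\qquad
\sigma[a\CC+b\Gamma']=[a\CC-\tfrac{\eta}{3}b\Gamma'],
\]
where $\CC$ stands for $\CC_\lambda$ or $\CC_\varrho$. Put
$\TT_\varrho^\pm=J(\TT_\lambda^\pm)$, and let $f_\lambda^\pm$, $f_\varrho^\pm$ be
the restrictions of $f_\lambda$, $f_\varrho$ to $\TT_\lambda^\pm$,
$\TT_\varrho^\pm$. Note that $\sigma$ maps each parabolic component onto itself.
\end{defn}

\subsection{The structure of general surfaces}

\begin{thmx}\label{thmC}
Let $\Gamma$ be a generic null curve. Then $f_\lambda$ and $f_\varrho$ are timelike
immersions, each with conformal Gauss map $\Gamma\circ\pi$ and umbilic locus
$\CC_+\cup\CC_-$. The maps $f_\lambda^\pm$ and $f_\varrho^\pm$ are quasi-umbilical
and general, with helicities $\pm1$ and $\pm\eta$ respectively, and
\begin{equation}\label{duals}
(f_\lambda^\pm)^\sharp=f_\varrho^\pm\circ J\circ\sigma,\qquad
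(f_\varrho^\pm)^\sharp=f_\lambda^\pm\circ J^{-1}\circ\sigma .
\end{equation}

Conversely, if $f:X\to\EE$ is regular and general, with helicity $\pm1$, then
$f(X)\subset f_\lambda(\TT_\lambda^\pm)$, where $\TT_\lambda$ is the left tube of
its directrix. The directrix is generic if and only if $\ip{dN}{df^\sharp}$ has no
zeros.
\end{thmx}

\begin{proof}
Everything except \eqref{duals} is contained in Propositions~\ref{p:tube}
and~\ref{p:dual}. From \eqref{D} and \eqref{acc},
\begin{gather*}
D\CC_\lambda=-\eta\CC_\lambda-\Gamma''=\CC_\varrho,\qquad
D\CC_\varrho=-\eta\CC_\varrho-\eta\Gamma''=\CC_\lambda,\\
D\Gamma'=-\eta\Gamma'+\tfrac23\eta\Gamma'=-\tfrac{\eta}{3}\Gamma' .
\end{gather*}
Since $D$ is linear, this is \eqref{duals}.
\end{proof}

\begin{remark}\label{r:dual}
In \cite[Theorem~C]{MNP}, the identities \eqref{duals} appear without $\sigma$. As
statements about the second envelope regarded as a surface, they follow from
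\eqref{duals}. As identities between maps, with $f^\sharp=[F_4]$, they require
$\sigma$. Indeed, the frame in the proof given there has
\[
F_0=\pm(\CC_\lambda+\tan\theta\,\Gamma'),\qquad
F_4=\pm(\CC_\varrho-\tfrac\eta3\tan\theta\,\Gamma'),
\]
in agreement with \eqref{duals}. Similarly, the helicities of $f_\varrho^\pm$ are
listed there as $\pm1$. They are always opposite, but which one is positive depends
on $\eta$ and on the orientation.
\end{remark}

\begin{remark}\label{r:mixed}
The proof of the converse in \cite{MNP} uses a normalization that requires
$\ip{dN}{df^\sharp}$ to be nowhere zero. This can fail on a general surface. For
any function $\kappa$ on $\R$, solve the linear system
\[
A'=M,\quad L'=-\kappa A-B,\quad M'=\Gamma,\quad \Gamma'=L,\quad B'=\kappa M,
\]
where $(A,L,M,\Gamma,B)$ initially has the scalar products \eqref{gram} of
$(f,L,M,N,S)$. The system preserves these products. So $\Gamma$ is a null curve
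with $q=-2\kappa$, and $[A\wedge\Gamma']$ is admissible because
$\ip A{\Gamma''}=1$. If $\kappa$ vanishes somewhere but not everywhere, the
parabolic components of its tube are general surfaces whose directrix is neither
generic nor biisotropic. Propositions~\ref{p:tube} and~\ref{p:dual} apply to them
unchanged.
\end{remark}

\end{document}
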